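\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amsthm,amsfonts,amssymb,eucal,bbm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\S{{\mathcal S}}
\def\U{{\mathcal U}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\s{\sigma}
\def\1{{\mathbbm 1}}
\def\<{\langle}
\def\>{\rangle}
\def\dual{{\mathrm d}}
\def\bx{{\mathbf x}}
\def\bp{{\mathbf p}}
\def\bq{{\mathbf q}}
\def\poincare{{{\mathcal P}^\uparrow_+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Infrared freedom of massless particles\\ in local quantum field theory}
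\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massless particles are expected to become free at long distances, and hence to be
exactly free in a scale invariant theory. We prove both statements for Haag-Kastler
nets in any spacetime dimension $d\ge 3$ with finitely many massless bosons of finite
helicity. If the net is covariant under a single nontrivial dilation, then its local
algebras contain free fields which create all of its massless particles. Under the
Bisognano-Wichmann property and Haag duality these fields split off as a tensor factor.
Earlier results of this kind required conformal symmetry and, for the splitting,
helicity zero.

For a general net, which may be interacting and may contain massive particles or
infraparticles, we show that every infrared scaling limit contains the free fields of
the massless particles, and that they split off in the same way. We also prove a
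central limit theorem for spacetime averages of local observables, which needs no
assumption on the particle content.
\end{abstract}

\section{Introduction}\label{introduction}

The long-distance behaviour of a quantum field theory without a mass gap is commonly
described by a scale invariant theory with two independent parts. One part consists
of free fields and accounts for the massless particles, such as photons and Goldstone
bosons. The other part may interact, but it has no particles. This picture underlies
the use of effective field theory. Its usual justification is either power counting
around a free theory, which presupposes the conclusion, or the representation theory
of the conformal group, which presupposes conformal symmetry. Our aim is to derive the
freedom and the decoupling of massless particles from locality, Poincar\'e covariance
and positivity of energy.

Several partial results are known. A Wightman field which creates only massless
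one-particle states from the vacuum is free \cite{Pohlmeyer} (see \cite{Mund} for an
algebraic version of the massive case). The difficulty is to produce such a field,
because the massless shell is not isolated and the projection onto it is a nonlocal
operation. After work of Dell'Antonio \cite{DellAntonio}, Buchholz and Fredenhagen
proved that massless particles have trivial S-matrix in four-dimensional dilation
covariant theories \cite{BF1}. This is a statement about asymptotic times, and it does
not say that the free fields are local observables. They treated the latter question
for Wightman fields describing a scalar particle \cite{BF2}. Tanimoto showed that in
two-dimensional M\"obius covariant nets the asymptotic fields of waves are local chiral
observables \cite{T12}. He then proved that in four-dimensional conformal nets the
massless particles are generated by a free subnet, which is a tensor factor if the
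particles are scalar \cite{T14}; compare also \cite{Weinberg}. To our knowledge,
\cite{T14} is the closest earlier result.

Conformal symmetry is a real restriction here. It does not follow from dilation
covariance \cite{ENR,MT}. The recent enhancement theorem \cite{OpenAI} assumes a stress
tensor and a discrete spectrum of scaling dimensions, and it yields local Ward
identities rather than an action on the net. Moreover, a scaling limit of a general
theory is not known to be even dilation covariant.

In this paper we dispense with conformal symmetry. We work in any dimension $d\ge3$
and assume that there are finitely many massless particles, which are bosons of
arbitrary finite helicity. If the net is covariant under one dilation, they are
created by local free fields which split off as a tensor factor
(Theorem \ref{main-scale}). Without any scale symmetry, the same is true in every
infrared scaling limit (Theorem \ref{main-ir}). No pointlike fields, phase space
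conditions or asymptotic completeness are assumed. It follows that an asymptotically
complete scale covariant net in four dimensions is free and conformal, which is the
counterpart in physical spacetime of the two-dimensional result in \cite{T12}. The same
estimates show that canonically normalized spacetime averages of local observables
converge to Gaussian free fields in every net (Theorem \ref{clt}).

The starting point is the idea of \cite{BF1,T12} to isolate one-particle states by a
geometric limit which keeps the localization region under control. For $d\ge3$ such a
limit of a bounded operator is trivial. We therefore add up many copies of the operator
along the edge of a wedge, normalized as the fluctuation operators of \cite{GVV}, and
then apply a large boost. That only excitations of lowest twist survive on a null plane
is known in the physics literature \cite{BCFM}. The point here is that our operators,
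although their norms are not controlled, satisfy energy bounds uniformly in the scale. A second
difficulty is that massless free fields have many non-Fock representations of positive
energy. We exclude them by showing that the possible infrared singularities of a local
state form a finite-dimensional representation of the Lorentz group with weights of the
wrong sign.

Section \ref{preliminaries} fixes the framework. In Section \ref{approximation} we
construct the approximating operators. In Section \ref{subnets} we show that local
fields with energy bounds which create massless particles are free and split off.
The main theorems are proved in Section \ref{freedom}, and Section \ref{concluding}
discusses their limitations. Appendix \ref{limits} verifies the axioms for infrared
scaling limits.

\section{Preliminaries}\label{preliminaries}
\subsection{Poincar\'e covariant nets}\label{nets}

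Throughout, $d\ge 3$ and $n:=d-2$. A {\bf net} $\A$ assigns to each double cone
$O\subset\RR^d$ a von Neumann algebra $\A(O)$ on a Hilbert space $\H$, subject to the
following conditions.
\begin{enumerate}
\item[(1)] {\bf Isotony.} $\A(O)$ increases with $O$.
\item[(2)] {\bf Locality.} The algebras of spacelike separated double cones commute.
\item[(3)] {\bf Poincar\'e covariance.} $\H$ carries a continuous unitary representation
$U$ of $\poincare$, and $\a_g:=\mathrm{Ad}\,U(g)$ maps $\A(O)$ onto $\A(gO)$.
\item[(4)] {\bf Positivity of energy.} The translations $U(x)=e^{iP\cdot x}$ have their
spectrum in the closed forward light cone.
\item[(5)] {\bf Vacuum.} The translation invariant vectors are the multiples of a
$U$-invariant unit vector $\Omega$, which is cyclic for the local operators.
\end{enumerate}
We take $\H$ to be separable, except for the scaling limits introduced below.
Lemma \ref{core} and Section \ref{subnets} do not use separability.
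Scalar products are linear in the second argument. We write
$\omega=\<\Omega,\cdot\,\Omega\>$, $B(x)=\a_x(B)$, and
\[
H:=P_0,\qquad M:=(P\cdot P)^{1/2},\qquad N:=\1+H,\qquad \D:=\bigcap_k \mathrm{Dom}(N^k).
\]
The operators $N$ and $\a_g(N)$ commute and are comparable, locally uniformly in $g$.

For a wedge $W$, let $\A(W)$ be generated by the double cones with closure in $W$.
The net has the {\bf Bisognano-Wichmann property} if the modular group of
$(\A(W),\Omega)$ is $t\mapsto U(\Lambda_W(-2\pi t))$, where $\Lambda_W$ are the boosts
preserving $W$. Then $\A(W)'=\A(W')$, by Takesaki's theorem
\cite[Proposition A.2]{T12}. The {\bf dual net} is
$\A^\dual(O):=\bigcap_{W\supset O}\A(W)$. Under the Bisognano-Wichmann property,
{\bf Haag duality} amounts to $\A=\A^\dual$.

We call $\A$ {\bf scale covariant} if for some $\lambda>1$ there is a unitary $D$ with
\[
D\Omega=\Omega,\qquad D\A(O)D^*=\A(\lambda O),\qquad DU(a,\Lambda)D^*=U(\lambda a,\Lambda).
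\]
This includes dilation covariant nets and nets with discrete scale symmetry.

Let $\A_0$ be the $*$-algebra of local operators $B$ for which $g\mapsto\a_g(B)$ is
smooth in norm, and let $\A_0(W)$ consist of those localized in a double cone with
closure in $W$.

\begin{lemma}\label{core}
For each wedge $W$, the space $\A_0(W)\Omega$ is a core for $N$.
\end{lemma}
\begin{proof}
Let $\zeta\perp N\A_0(W)\Omega$ and $B\in\A_0$. The function $\<\zeta,U(x)NB\Omega\>$
vanishes on an open set, hence everywhere by (4). So $\<Nh(H)\zeta,B\Omega\>=0$ for all
$h\in C_c^\infty(\RR)$. As $\A_0\Omega$ is dense, $\zeta=0$.
\end{proof}

\subsection{Massless particles and free nets}\label{particles}

The space of {\bf massless particles} is $\H_1:=\ker M\ominus\CC\Omega$, and $E_1$ is the
projection onto it. A $U$-invariant closed subspace of $\H_1$ is of {\bf finite type}
if it is a finite sum of irreducible representations of finite helicity. This means
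that it is induced from a finite-dimensional representation of the stabilizer of a null
vector, on which the null rotations act trivially. It is then the space of $L^2$
sections of a homogeneous Hermitian bundle of finite rank over the cone
$\{q: q_0=|\bq|>0\}$, with the measure $d\mu=d\bq/2q_0$.

Put $\ell=(1,1,0,\dots,0)$ and $\bar\ell=(1,-1,0,\dots,0)$. We denote the last $n$
components of a vector by the subscript $\perp$, and set $P_+:=P\cdot\ell\ge0$.
Let $\Lambda_L$ be the boost with $\Lambda_L\ell=L\ell$ and
$\Lambda_L\bar\ell=L^{-1}\bar\ell$. These boosts and the null rotations fixing $\ell$
generate a group $G_\ell$, which acts simply transitively on the variables
$(p_+,p_\perp)\in\RR_{>0}\times\RR^n$.

\begin{lemma}\label{light-front}
One can identify $\H\ominus\CC\Omega$ with
$L^2(\RR_{>0}\times\RR^n,\,p_+^{-1}dp_+dp_\perp;\,\K)$ in such a way that $P_+,P_\perp$
act by multiplication, $G_\ell$ acts by point transformations and $M$ acts on the
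Hilbert space $\K$ alone. Smooth vectors of $U$ are smooth functions. The unitaries
\[
(Z_L\xi)(p_+,p_\perp):=L^{n/2}\xi(Lp_+,Lp_\perp)
\]
commute with $M$. If $\H_1$ is of finite type, then $\K_1:=\ker M\subset\K$ is
finite-dimensional, every operator on $\H_1$ commuting with $U$ acts on $\K_1$ alone, and
\begin{equation}\label{Z}
Z_LU(a,\Lambda)Z_L^*=U(La,\Lambda)\quad\mbox{on }\H_1.
\end{equation}
\end{lemma}
\begin{proof}
The spectral projections of different open null rays are orthogonal and are permuted
continuously by the rotations, so they vanish. Hence $\ker P_+=\CC\Omega$. Mackey's
imprimitivity theorem gives the identification, and shows that an operator commuting
with $P_+,P_\perp$ and $G_\ell$ acts on $\K$ alone. The generators of $G_\ell$ are
$p_+\partial/\partial p_+$ and $p_+\partial/\partial p_\perp$, so smoothness follows from
Sobolev's lemma.

For \eqref{Z}, realize $\H_1$ by functions on the Lorentz group which are equivariant
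on the right under the stabilizer of $\bar\ell$. Restriction to $G_\ell$ gives the above
identification, up to a constant unitary on $\K_1$. The boosts $\Lambda_L$ normalize the
stabilizer and preserve the inducing representation, since the latter is trivial on
null rotations. Hence they act by right translations. Suitably normalized, these are
the operators $Z_L$. They commute with Lorentz transformations and rescale the momentum.
\end{proof}

Let $\L$ carry a massless representation $U_\L$ of $\poincare$, and let
$\phi(\psi)=a(\psi)+a^\dagger(\psi)$ be the Segal field on the symmetric Fock space
$\Gamma(\L)$. A {\bf free net over $\L$} is a net on $\Gamma(\L)$ with the
representation $\Gamma(U_\L)$ and with algebras
$\F(O)=\{e^{i\phi(\psi)}:\psi\in K(O)\}''$, where the $K(O)\subset\L$ are real subspaces.

We shall use two facts on the wave equation. Let $u$ be a smooth solution with
compactly supported Cauchy data, possibly with values in a Hilbert space. First, $u$
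tends to zero uniformly as $x_0\to\pm\infty$, because $d\ge 3$. Second,
$u(x)=\int(w(q)e^{-iq\cdot x}+\tilde w(q)e^{iq\cdot x})\,d\mu(q)$, where the {\bf amplitude}
\begin{equation}\label{amplitude}
w(q)=(2\pi)^{1-d}\int\big(q_0u(0,\bx)+i\partial_0u(0,\bx)\big)e^{-i\bq\cdot\bx}\,d\bx
\end{equation}
is the restriction to the cone of an entire function on $\CC^d$.

\subsection{Infrared scaling limits}\label{scaling}

We use the scaling algebras of Buchholz and Verch \cite{BV}, with the length scale
$L\ge1$ tending to infinity. Set
\[
U_L(a,\Lambda):=U(La,\Lambda),\qquad \a^L_g:=\mathrm{Ad}\,U_L(g),\qquad N_L:=\1+LH .
\]
The {\bf scaling algebra} of $O$ consists of the bounded families $A_L\in\A(LO)$ for
which $\sup_L\|\a_g^L(A_L)-A_L\|\to0$ as $g$ tends to the identity.

Fix an ultrafilter $\U$ on $[1,\infty)$ which converges to infinity. Bounded families of
vectors and operators define vectors $(\xi_L)$ and operators $(A_L)$ in the ultrapower
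$\H^\U$. Let $\H_\infty\subset\H^\U$ be the closed subspace generated from the constant
family $(\Omega)$ by the scaling algebras. On $\H_\infty$, let $\A_\infty(O)$ be the
weak closure of the scaling algebra of $O$, and put $U_\infty(g):=(U_L(g))$. We call
$\A_\infty$ an {\bf infrared scaling limit} of $\A$. By Proposition \ref{limit-net} it
is a net, and it inherits the Bisognano-Wichmann property. It need not be scale covariant
in the above sense, and we never assume that it is.

\section{Local approximation of one-particle states}\label{approximation}
\subsection{Energy bounds for fluctuation operators}\label{bounds}

The norm of an average of a local operator is controlled by the $L^1$ norm of the weight.
Relative to the energy, its derivative is controlled by the $L^2$ norm.

\begin{lemma}\label{variational}
Let $e$ be a future directed causal vector, $P_e:=P\cdot e$ and $\dot B:=i[P_e,B]$.
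Let $Y\subset\RR^d$ be a spacelike linear subspace. For $B=B^*\in\A_0$ and real
$f\in C_c(Y)$ put $X=\int_Yf(y)B(y)\,dy$. Then
\[
\pm\dot X\le P_e+C_B\|f\|_2^2,\qquad \|P_e^{1/2}X\Omega\|^2\le C_B\|f\|_2^2,
\]
where $C_B=\frac12\int_Y\|[B(y),\dot B]\|\,dy$ is finite by locality.
\end{lemma}
\begin{proof}
Young's inequality gives $\|[X,\dot X]\|\le 2C_B\|f\|_2^2$. The operator $X$ preserves the
domain of $P_e$, and on this domain
\[
0\le e^{iX}P_e\,e^{-iX}=P_e-\int_0^1e^{isX}\dot Xe^{-isX}ds\le P_e-\dot X+\tfrac12\|[X,\dot X]\| .
\]
The same holds for $-X$. Finally, $\omega([X,\dot X])=2i\|P_e^{1/2}X\Omega\|^2$.
\end{proof}

\begin{definition}
A family of self-adjoint operators $\f_L\in\A(LO)\cap\A_0$, $L\ge1$, is {\bf admissible}
if each derivative $\f_L'$ of $g\mapsto\a_g^L(\f_L)$ at the identity, of any order
including zero, satisfies $\pm\f'_L\le CN_L$ with $C$ independent of $L$.
\end{definition}

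\begin{lemma}\label{operator-bounds}
Let $\f_L$ be admissible and $k\ge0$ an integer. Then
$g\mapsto N_L^k\a^L_g(\f_L)N_L^{-k-1}$ and all its derivatives are bounded in norm,
uniformly in $L$ and locally uniformly in $g$.
\end{lemma}
\begin{proof}
The operator $i[N_L,\f_L]$ is one of the derivatives of $\f_L$. Hence both
$N_L^{-1/2}\f_LN_L^{-1/2}$ and
\[
N_L^{1/2}\f_LN_L^{-3/2}=N_L^{-1/2}\f_LN_L^{-1/2}+N_L^{-1/2}[N_L,\f_L]N_L^{-3/2}
\]
are uniformly bounded. By interpolation, so is $\f_LN_L^{-1}$. The same applies to all
derivatives and Poincar\'e transforms of $\f_L$. For $k>0$ one commutes $N_L^k$ to the right.
\end{proof}

\subsection{Isolating the massless shell}\label{isolating}

The next statement holds in interacting theories as well. It says that a massless
particle of wavelength $L$ can be created, up to a small error, by an operator with
uniform energy bounds in a region of size comparable to $L$.

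\begin{proposition}\label{approximants}
Let $\H_1$ be of finite type. For a total set of vectors $\psi\in\H_1$ there is an
admissible family $\f_L$ such that
\begin{equation}\label{approx}
\lim_{L\to\infty}\|\f_L\Omega-Z_L\psi\|=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $Y=\RR^n$ be the subspace orthogonal to $\ell$ and $\bar\ell$. For $B=B^*\in\A_0$
and real $f\in C_c^\infty(Y)$ define
\[
X_L:=L^{-n/2}\int_Yf(y/L)B(y)\,dy,\qquad \Phi_L:=\a_{\Lambda_L}\big(i[P_+,X_L]\big).
\]
The localization region of $\Phi_L$ has size $O(L)$ along $\ell$ and $Y$, and $O(1/L)$
along $\bar\ell$. The weight in $X_L$ has $L^2$ norm $\|f\|_2$, so
Lemma \ref{variational} gives $\pm\Phi_L\le LP_++C$. For real
$\k\in C_c^\infty(\poincare)$ put
\[
\f_L:=\int\k(g)\,\a_g^L(\Phi_L)\,dg .
\]
The derivatives of $\f_L$ have the same form with other functions $\k$. Thus $\f_L$ is
admissible.

Let $\xi$ be the smooth function which represents $B\Omega-\omega(B)\Omega$ in
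Lemma \ref{light-front}. The vector $\Phi_L\Omega$ is orthogonal to $\Omega$, and
$\zeta_L:=Z_L^*\Phi_L\Omega$ is the function
\[
\zeta_L(p_+,p_\perp)=ip_+\hat f(p_\perp)\,\xi(p_+,p_\perp/L).
\]
It converges locally uniformly to $\zeta(p_+,p_\perp):=ip_+\hat f(p_\perp)\xi(p_+,0)$.
Apply the second inequality of Lemma \ref{variational} to $B$ and $i[P_+,B]$, with the
weights formed from $f$ and from its first derivatives. This gives
\[
\sup_L\int(p_+^{-1}+p_+)(1+|p_\perp|^2)\,\|\zeta_L(p_+,p_\perp)\|^2\,\frac{dp_+dp_\perp}{p_+}<\infty .
\]
Therefore $\zeta_L\to\zeta$ in norm.

We have $\f_L\Omega=U_L(\k)Z_L\zeta_L$, where $U_L(\k)=\int\k(g)U_L(g)\,dg$. The operators
$U_L(\k)N_L$ are uniformly bounded, $M\le H$, and $Z_L$ commutes with $M$. Hence
\[
\|(\1-E_1)\f_L\Omega\|\le C\,\|(\1+LM)^{-1}(\1-E_1)\zeta_L\|\longrightarrow0 .
\]
By \eqref{Z}, $E_1\f_L\Omega=Z_LU(\k)E_1\zeta_L$. This proves \eqref{approx} with
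$\psi=U(\k)E_1\zeta$.

It remains to see that these vectors are total. As $B$ varies, the values of $E_1\xi$ at a
given point span a subspace of $\K_1$. By covariance under $G_\ell$ this subspace does not
depend on the point, so it is $\K_1$ because $\A_0\Omega$ is dense. Hence the values of the
functions $E_1\zeta$ span $\K_1$ at every point. The closed span of the vectors $\psi$
contains all translates of these functions, and therefore equals $\H_1$.
\end{proof}

\section{Free subnets}\label{subnets}
\subsection{Regular fields}\label{regular}

In this section $\A$ is any net. We describe the operators which will arise as limits of
admissible families.

\begin{definition}
A {\bf regular field} localized in $O$ is a symmetric operator $\f$ on $\D$ such that
\begin{enumerate}
\item[(R1)] $g\mapsto\a_g(\f)N^{-1}$ extends to a norm smooth function with values in $B(\H)$;
\item[(R2)] there are self-adjoint $X_m\in\A(O)$ with $X_m\xi\to\f\xi$ for all $\xi\in\D$.
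\end{enumerate}
It is {\bf massless} if $\f\Omega\in\H_1$.
\end{definition}

By (R1), the operators $N^k\f N^{-k-1}$ are bounded, so $\f$ preserves $\D$. By
interpolation, $\pm i[N,\f]\le CN$. Nelson's commutator theorem
\cite[Theorem X.37]{RS} shows that $\f$ is essentially self-adjoint. By (R2), $X_m\to\f$
in the strong resolvent sense \cite[Theorem VIII.25]{RS}, and hence
\begin{equation}\label{affiliated}
e^{i\f}\in\A(O).
\end{equation}
Regular fields form a real vector space which is stable under $\a_g$. It is also stable
under averaging over rotations with a real continuous weight, since the convergence in
(R2) is uniform on compact subsets of the Fr\'echet space $\D$.

By (R2), a regular field and its derivatives commute on $\D$ with the regular fields and
the elements of $\A_0$ at positive spacelike distance. In particular, {\em a polynomial $Q$ in
regular fields and their derivatives vanishes if $Q\Omega=0$}. Indeed, $Q$ then vanishes
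on the dense space $\A_0(W)\Omega$ for a distant wedge $W$, so its formal adjoint
vanishes on $\D$.

The following is a version of the theorem of Jost, Schroer and Pohlmeyer \cite{Pohlmeyer}
for extended fields.

\begin{lemma}\label{ccr}
Let $\f,\f'$ be massless regular fields. Then $\Box\f(x)=0$, and $[\f,\f']$ is a
multiple of the identity.
\end{lemma}
\begin{proof}
We have $(\Box\f)\Omega=-M^2\f\Omega=0$, so $\Box\f=0$. The smooth function
$c(x):=[\f(x),\f']\Omega$ thus solves the wave equation, and its Cauchy data have compact
support. The wave equation for $\f'$, applied to
$[\f(x),\f'(x')]\Omega=U(x')c(x-x')$, gives
\[
2P\cdot\partial c=iM^2c .
\]
The values of $c$ lie in a separable translation invariant subspace, which we disintegrate
over the spectrum of $P$. By Sobolev's lemma, for almost every $p$ the component $c_p$ is a
smooth solution of the wave equation with compactly supported data, and
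$2p\cdot\partial c_p=i(p\cdot p)c_p$. So $\|c_p(x+sp)\|$ does not depend on $s$. If
$p\ne0$, it tends to zero as $s\to\infty$. Hence $c(x)$ is translation invariant, that is,
a multiple of $\Omega$. Thus $[\f,\f']-\omega([\f,\f'])\1$ annihilates $\Omega$ and vanishes.
\end{proof}

Let $\G$ be a Poincar\'e invariant real vector space of massless regular fields, and let
$\L\subset\H_1$ be the closed complex span of $\G\Omega$. For
$h(E)=\int\check h(t)e^{iEt}dt$ in $C_c^\infty(\RR)$, put
$\f[h]:=\int\check h(t)\f(t,\mathbf 0)\,dt$. This operator transfers energy in the support
of $h$, and $\f[h]\Omega=h(H)\f\Omega$.

Consider a finite sum $b^\dagger=\sum_j\f_j[h_j]$, where $\f_j\in\G$ and the $h_j$ are
supported in $[\e,\infty)$ with $\e>0$. Let $b$ be its formal adjoint and
$\eta=b^\dagger\Omega$. Then $b\Omega=0$. By Lemma \ref{ccr}, commutators of such operators
equal their vacuum expectation values:
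\[
[b,b']=0,\qquad [b,b'^\dagger]=\<\eta,\eta'\>\1 .
\]
Let $\Pi_E$ be the spectral projection of $H$ for $[0,E]$. Since
$b\Pi_E=\Pi_{E-\e}b\Pi_E$, we have
$\|b\Pi_E\|^2\le\|b^\dagger\Pi_{E-\e}\|^2\le\|b\Pi_{E-\e}\|^2+\|\eta\|^2$. Iterating as in
\cite{Buchholz90}, we get
\begin{equation}\label{a-bound}
\|b\Pi_E\|^2\le(E/\e)\|\eta\|^2,\qquad \|bN^{-1}\|+\|b^\dagger N^{-1}\|\le C_\e\|\eta\| .
\end{equation}
In particular $b$ depends only on $\eta$. We write $b=b(\eta)$ and extend this definition by
continuity to the space $\L_c$ of vectors in $\L$ whose energy lies in a compact subset of
$(0,\infty)$.

\begin{lemma}\label{frequency}
For $\f\in\G$ there are $\eta_k\in\L_c$ such that $\eta_k\to\f\Omega$ and
$(b(\eta_k)+b^\dagger(\eta_k))\xi\to\f\xi$ in the topology of $\D$, for all $\xi\in\D$.
Consequently the vacuum expectation values of fields in $\G$ obey Wick's rule.
\end{lemma}
\begin{proof}
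Let $\chi\in C_c^\infty(\RR)$ be real, even and equal to $1$ near $0$. Put
$\eta_k=(\chi(H/k)-\chi(kH))\f\Omega$. Then
\[
b(\eta_k)+b^\dagger(\eta_k)=\f[\chi(\cdot/k)]-\f[\chi(k\,\cdot)] .
\]
By (R1), the first term converges to $\f$ on $\D$. The second term is bounded relative to
$N$, uniformly in $k$. For $A\in\A_0$,
\[
\f[\chi(k\,\cdot)]A\Omega=A\chi(kH)\f\Omega+\int\check\chi(t)\,[\f(kt,\mathbf 0),A]\Omega\,dt .
\]
This tends to zero, because $[\f(x),A]\Omega$ solves the wave equation with compactly
supported data. By Lemma \ref{core}, the second term tends to zero on $\D$. The same
argument for the time derivatives of $\f$ gives convergence in every graph norm of $N^j$.
Wick's rule holds for the operators $b,b^\dagger$ and passes to the limit.
\end{proof}

\subsection{How many soft quanta does a local state contain?}\label{soft}

Positivity of energy bounds the number of quanta above any fixed energy, but not the total
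number. To bound the latter we use locality and Lorentz covariance. From now on $\L\subset\H_1$
is a subspace of finite type, $\G$ is the space of {\em all} regular fields with
$\f\Omega\in\L$, and we assume that $\G\Omega$ is total in $\L$.

Let $r$ be the rank of the bundle of $\L$. The vectors in $\G\Omega$ are smooth sections. By
covariance and totality their values span every fibre. Choose an orthonormal basis
$\{e_i\}$ of $\L$ such that each $e_i$ has its energy in a dyadic interval $[2^j,2^{j+1}]$.

\begin{proposition}\label{number}
For every $A\in\A_0$ it holds that $\sum_i\|b(e_i)A\Omega\|^2<\infty$.
\end{proposition}
\begin{proof}
Consider first finitely many $e_i$ with energy at least $\e$. A product of more than $E/\e$ of
the corresponding $b(e_i)$ annihilates $\Pi_E\H$. Hence $\Pi_E\H$ lies in the spectral
subspace of $\sum b^\dagger(e_i)b(e_i)$ for $[0,E/\e]$. This holds for all $E$, so the sum is
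bounded by $H/\e$ as a form. It remains to treat small energies.

{\em Step 1: wave functions.} Let $\Psi\in\H$. By \eqref{a-bound} there is a locally square
integrable section $\s=\s_{\Psi,A}$ such that
\[
\<\Psi,b(\eta)A\Omega\>=\int\<\eta(q),\s(q)\>\,d\mu(q),\qquad\eta\in\L_c .
\]
Let $\f\in\G$ and $\psi=\f\Omega$. Inserting $\eta=h(H)U(x)\psi$ and using
$b(\eta)\Omega=0$, we see that $\<\psi(q),\s(q)\>$ is the amplitude \eqref{amplitude} of the
solution $\<\Psi,[\f(x),A]\Omega\>$. It is thus the restriction of an entire function. The
same is true of $\<\psi(q),\psi'(q)\>$ for $\psi'=\f'\Omega$, which is the amplitude of
$\omega([\f(x),\f'])$.

Since the values $\psi(q)$ span the fibres, these amplitudes determine $\s$ and show that it
is smooth. They also show that a Lorentz transformation $\Lambda$ maps $\s_{\Psi,A}$ to
$\s_{U(\Lambda)\Psi,\a_\Lambda(A)}$. So the linear span $\S$ of all $\s_{\Psi,A}$ is Lorentz
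invariant.

{\em Step 2: only finitely many singularities are possible.} By the Peter-Weyl theorem,
$\G\Omega+i\G\Omega$ contains a finite-dimensional rotation invariant subspace whose values
span the fibre at some point. Let $\{\psi_j\}$ be an orthonormal basis of it, and let
$Q(q)=\sum_j|\psi_j(q)\>\<\psi_j(q)|$, an operator on the fibre at $q$. Its trace and
determinant are rotation invariant polynomials in the functions $\<\psi_i(q),\psi_j(q)\>$.
Hence they are entire functions of $q_0$, and the determinant is not identically zero. It
follows that $Q(q)\ge cq_0^{2k}$ for $q_0\le\rho_0$, with suitable $c>0$, $\rho_0\in(0,1)$ and
an integer $k$. For $\s\in\S$ put $w_\s(q):=(\<\psi_j(q),\s(q)\>)_j$. Then
\begin{equation}\label{division}
|\s(q)|\le Cq_0^{-k}|w_\s(q)|\qquad(q_0\le\rho_0).
\end{equation}
Let $T\s$ be the Taylor polynomial of $w_\s$ of degree less than $k$, regarded as a function
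on the cone. The linear map $T$ has finite-dimensional range. Define the rotation invariant norm
\[
\|\s\|_*:=\sup\{|w_\s(zq)| : q_0=|\bq|=1,\ z\in\CC,\ |z|\le1\}.
\]
By \eqref{division} and the Schwarz lemma,
\begin{equation}\label{kernel}
T\s=0\quad\Longrightarrow\quad|\s(q)|\le C\|\s\|_*\qquad(q_0\le\rho_0).
\end{equation}

{\em Step 3: none of them occurs.} For $q$ in the cone let $\S_q$ be the space of $\s\in\S$
with $|\s(\rho q)|=O(\rho^{-1/4})$ as $\rho\downarrow0$. The intersection $\S_0$ of all $\S_q$
is Lorentz invariant and contains $\ker T$. Hence $\S/\S_0$ is a finite-dimensional
representation of the Lorentz group. It is continuous, because
$T\s_{U(\Lambda)\Psi,\a_\Lambda(A)}$ depends continuously on $\Lambda$ by \eqref{amplitude}.

The null rotations fixing $\ell$ act trivially on the fibres over $\RR_{>0}\ell$, hence on
$\S/\S_\ell$. So the dual space of $\S/\S_\ell$ consists of vectors in $(\S/\S_0)^*$ which are
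fixed by these null rotations. Such vectors are sums of highest weight vectors for an
$\mathfrak{sl}_2$ subalgebra containing the generator of $\Lambda_L$. On each of these,
$\Lambda_L$ acts by $L^m$ with $m\ge0$; the sign is fixed by the example of $\ell$ itself in
the vector representation. Therefore $\S/\S_\ell$ is spanned by eigenvectors of $\Lambda_2$
with eigenvalues $2^{-m}\le1$.

Let $\s$ represent such an eigenvector. Since $|(\Lambda_2\s)(\rho\ell)|=|\s(\rho\ell/2)|$,
\[
|\s(\rho\ell/2)|\le|\s(\rho\ell)|+C\rho^{-1/4}\qquad(0<\rho\le1).
\]
Iteration gives $|\s(\rho\ell)|=O(\rho^{-1/4})$, that is, $\s\in\S_\ell$. We conclude that
$\S=\S_\ell$.

{\em Step 4: summation.} Fix a finite-dimensional complement of $\ker T$ in $\S$. The
projection onto it is bounded for $\|\cdot\|_*$, by Cauchy's estimates. Applying Step 3 to a
basis of the complement, and \eqref{kernel} to $\ker T$, we obtain
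\[
|\s(q)|\le Cq_0^{-1/4}\|\s\|_*\qquad(\s\in\S,\ q_0\le\rho_0)
\]
for $q\in\RR_{>0}\ell$. By rotation invariance this holds on the whole cone. By
\eqref{amplitude}, $\|\s_{\Psi,A}\|_*\le C_A\|\Psi\|$. The antilinear map
$\Psi\mapsto\s_{\Psi,A}(q)$ has rank at most $r$. Hence, for every finite orthonormal family
$\{\Psi_m\}$,
\[
\sum_m\int_{q_0\le\rho_0}|\s_{\Psi_m,A}(q)|^2d\mu(q)\le C'r\int_0^{\rho_0}\rho^{-1/2}\rho^{d-3}d\rho<\infty .
\]
This bounds the sum of $\|b(e_i)A\Omega\|^2$ over the $e_i$ with energy at most $\rho_0$.
\end{proof}

\subsection{Tensor product decomposition}\label{decomposition}

We recall the splitting theorem of Ge and Kadison \cite{GK}: if $\mathcal M$ is a factor,
$\mathcal N$ is a von Neumann algebra and $\mathcal B$ is a von Neumann algebra with
$\mathcal M\otimes\1\subset\mathcal B\subset\mathcal M\otimes\mathcal N$, then
$\mathcal B=\mathcal M\otimes\mathcal N_1$ for a von Neumann subalgebra $\mathcal N_1\subset\mathcal N$.
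Its use for subnets follows \cite{CC,T14}.

\begin{theorem}\label{splitting}
Let $\A$ be a net and let $\L\subset\H_1$ be a subspace of finite type in which the vectors
created from $\Omega$ by regular fields are total.
\begin{itemize}
\item[(a)] There are a free net $\F$ over $\L$ and an identification
\[
\H=\Gamma(\L)\otimes\H',\qquad U=\Gamma(U_\L)\otimes U',\qquad\Omega=\Omega_\Gamma\otimes\Omega',
\]
under which $\psi\in\L$ corresponds to $\psi\otimes\Omega'$ and $\F(O)\otimes\1\subset\A(O)$
for every $O$.
\item[(b)] If $\A$ has the Bisognano-Wichmann property, then there is a net $\C$ on $\H'$ such
that $\A^\dual(O)=\F^\dual(O)\otimes\C(O)$ for every $O$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By \eqref{a-bound}, the vectors of bounded energy form a dense invariant space of entire
analytic vectors for the operators $b(\eta)+b^\dagger(\eta)$, $\eta\in\L_c$. Their exponentials
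thus give a regular representation of the Weyl algebra over the span of $\{e_i\}$. By
Proposition \ref{number}, its number operator is densely defined as a form. Such a
representation is a multiple of the Fock representation (\cite{DDR}, \cite[Theorem 5.2.14]{BR}).
So $\H=\Gamma(\L)\otimes\H'$. Since $b(e_i)\Omega=0$ and $b^\dagger(e_i)\Omega=e_i$, the
statements on $\Omega$ and $\L$ follow.

By \eqref{a-bound}, the self-adjoint operator $\phi(\eta)\otimes\1$ extends
$b(\eta)+b^\dagger(\eta)$ on $\D$ for every $\eta\in\L_c$. Lemma \ref{frequency} and strong
resolvent convergence give
\[
e^{i\f}=e^{i\phi(\f\Omega)}\otimes\1,\qquad\f\in\G .
\]
The closure of the real space $\G\Omega$ is invariant under $h(H)$ whenever $\check h$ is real.
Such an $h$ can equal $i$ on any compact subset of $(0,\infty)$, with $|h|\le1$. So this closure is a complex
space and equals $\L$. It follows that $U(g)$ and $\Gamma(U_\L(g))\otimes\1$ implement the same
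automorphism of $B(\Gamma(\L))\otimes\1$, whence $U=\Gamma(U_\L)\otimes U'$. Let $K(O)$ consist
of the vectors $\f\Omega$ with $\f\in\G$ localized in $O$. By \eqref{affiliated}, these spaces
define a free net with $\F(O)\otimes\1\subset\A(O)$.

(b) The algebra $\F(W)\otimes\1\subset\A(W)$ is invariant under the boosts of $W$ and inherits
the KMS condition. So $\F$ has the Bisognano-Wichmann property, and $\F(W')'=\F(W)$. Moreover
$\F(W)$ is a factor, because its center is fixed by the boosts and the only boost invariant
vectors in Fock space are the multiples of the vacuum. By locality,
\[
\F(W)\otimes\1\subset\A(W)\subset(\F(W')\otimes\1)'=\F(W)\otimes B(\H').
\]
The splitting theorem gives $\A(W)=\F(W)\otimes\C_W$ for a unique von Neumann algebra $\C_W$.
Put $\C(O):=\bigcap_{W\supset O}\C_W$. By the commutation theorem for tensor products,
intersections can be taken factorwise, so $\A^\dual(O)=\F^\dual(O)\otimes\C(O)$. The axioms
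(1)--(5) for $\C$ follow from those for $\A^\dual$.
\end{proof}

\section{Freedom of massless particles}\label{freedom}
\subsection{Scale covariant nets}\label{scale-covariant}

In a scale covariant net, the operators of Proposition \ref{approximants} can be brought back
to a fixed region.

\begin{theorem}\label{main-scale}
Let $\A$ be a scale covariant net in dimension $d\ge3$ whose space $\H_1$ of massless particles
is of finite type. Then $\H=\Gamma(\H_1)\otimes\H'$, compatibly with $U$ and $\Omega$, and there
is a free net $\F$ over $\H_1$ with $\F(O)\otimes\1\subset\A(O)$ for every $O$. If $\A$
satisfies the Bisognano-Wichmann property and Haag duality, then
\[
\A(O)=\F^\dual(O)\otimes\C(O),
\]
where $\C$ is a net without massless particles.
\end{theorem}
\begin{proof}
On $\H_1$, the unitary $V:=Z_\lambda^*D$ commutes with $U$ by \eqref{Z}. By
Lemma \ref{light-front} it acts on the finite-dimensional space $\K_1$ alone. In particular it
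commutes with $Z_\lambda$, and there are integers $k_j\to\infty$ with $V^{k_j}\to\1$.

Let $\psi$ and $\f_L\in\A(LO)$ be as in Proposition \ref{approximants}. Put $L_j=\lambda^{k_j}$ and
\[
X_j:=D^{-k_j}\f_{L_j}D^{k_j}\in\A(O).
\]
Since $D^{-k_j}Z_{L_j}\psi=V^{-k_j}\psi$, we have $X_j\Omega\to\psi$. Since
$D^{-k_j}N_{L_j}D^{k_j}=N$, Lemma \ref{operator-bounds} shows that the functions
$g\mapsto\a_g(X_j)N^{-1}$ and all their derivatives are locally bounded, uniformly in $j$.
If $W$ is a wedge spacelike to $O$ and $A\in\A_0(W)$, then $X_jA\Omega=AX_j\Omega\to A\psi$.
By Lemma \ref{core}, $X_jN^{-1}$ converges strongly. So $X_j$ converges on $\D$ to a symmetric
operator $\f$ with $\f\Omega=\psi$. This is (R2), and (R1) follows from the uniform bounds on the
derivatives.

Thus Theorem \ref{splitting} applies with $\L=\H_1$. A massless particle $\eta\in\H'$ would give
a vector $\Omega_\Gamma\otimes\eta$ which lies in $\H_1$ and is orthogonal to $\H_1$. Hence there is none.
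\end{proof}

If $\A$ is covariant under all dilations, then $M$ has no positive eigenvalue, since $\H$ is
separable. In that case $\C$ has no particles at all.

For $d=4$, massless particles have a scattering theory \cite{Buchholz77}. We call $\A$
{\bf asymptotically complete} if their outgoing scattering states span $\H$.

\begin{corollary}\label{complete}
Let $\A$ be a scale covariant net in four dimensions which satisfies the Bisognano-Wichmann
property and Haag duality, with $\H_1$ of finite type. Then $\A$ is asymptotically complete if
and only if $\A=\F^\dual$. In this case $\A$ is conformally covariant.
\end{corollary}
\begin{proof}
Scattering states depend only on the one-particle vectors, and they do so continuously. They can
therefore be formed with local operators from $\F\otimes\1$, and they span
$\Gamma(\H_1)\otimes\Omega'$. So asymptotic completeness means $\H'=\CC\Omega'$.

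The net $\F$ has the Bisognano-Wichmann property. Hence its modular conjugations extend $U$ by the
spacetime reflection \cite{GL}, and its wedge algebras are those given by modular localization in
$\H_1$ \cite{BGL}. These are the wedge algebras of the usual free massless fields with the
given helicities. The net of those fields is Haag dual and conformally covariant \cite{Hislop},
so it equals $\F^\dual$.
\end{proof}

\subsection{General nets at long distances}\label{general}

We now drop scale covariance and fix an infrared scaling limit $\A_\infty$. In the next lemma,
$N$ and $\D$ refer to $\A_\infty$.

\begin{lemma}\label{limit-field}
Each admissible family $\f_L$ defines a regular field $\f$ of $\A_\infty$, in such a way that
$\f_1\cdots\f_k(\Omega)=(\f_{1,L}\cdots\f_{k,L}\Omega)$ for any finite number of such families.
\end{lemma}
\begin{proof}
On $\H_\infty$ we have $N^{-1}=(N_L^{-1})$, see Appendix \ref{limits}. By
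Lemma \ref{operator-bounds}, $\f:=(\f_LN_L^{-1})N$ is a well defined map from $\D$ to $\H^\U$, and
$\|\f_L^2N_L^{-2}\|\le C$. Let $\tau_m(t)=\max(-m,\min(t,m))$. Since $|t-\tau_m(t)|\le t^2/m$,
\[
\|(\f_L-\tau_m(\f_L))N_L^{-2}\|\le C/m .
\]
Let $\k_m\in C_c^\infty(\poincare)$ be an approximate identity with shrinking supports. The families
\[
X_{m,L}:=\int\k_m(g)\,\a^L_g(\tau_m(\f_L))\,dg
\]
are self-adjoint elements of the scaling algebra of a fixed double cone. The last estimate and
Lemma \ref{operator-bounds} give $\sup_L\|(X_{m,L}-\f_L)N_L^{-2}\|\to0$ as $m\to\infty$. Hence $\f$
takes its values in $\H_\infty$, is symmetric and satisfies (R2). Property (R1) follows from
Lemma \ref{operator-bounds}.

Suppose that $\xi=(\xi_L)\in\H_\infty$ and $\sup_L\|N_L^j\xi_L\|<\infty$ for all $j$. Then
$\xi\in\D$ and $N\xi=(N_L\xi_L)$, so $\f\xi=(\f_L\xi_L)$. By Lemma \ref{operator-bounds} the family
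$\f_L\xi_L$ satisfies the same kind of bounds. The formula for products follows by induction.
\end{proof}

\begin{theorem}\label{main-ir}
Let $\A$ be any net in dimension $d\ge3$ whose space $\H_1$ of massless particles is of finite type,
and let $\A_\infty$ be any infrared scaling limit of $\A$. Then
$\H_\infty=\Gamma(\H_1)\otimes\H'$, compatibly with the Poincar\'e group and the vacuum, and there
is a free net $\F$ over $\H_1$ with $\F(O)\otimes\1\subset\A_\infty(O)$ for every $O$. If $\A$ has
the Bisognano-Wichmann property, then there is a net $\C$ on $\H'$ such that
\[
\A_\infty^\dual(O)=\F^\dual(O)\otimes\C(O).
\]
\end{theorem}
\begin{proof}
By \eqref{Z}, the isometry $\psi\mapsto(Z_L\psi)$ from $\H_1$ to $\H^\U$ intertwines $U(g)$ and
$(U_L(g))$. Let $\L$ be its range. By Proposition \ref{approximants} and Lemma \ref{limit-field},
a total subset of $\L$ is created from the vacuum by regular fields of $\A_\infty$. In particular
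$\L\subset\H_\infty$, and $\L$ is a space of massless particles of finite type. The claims follow
from Theorem \ref{splitting} and Proposition \ref{limit-net}.
\end{proof}

\subsection{A central limit theorem}\label{central}

Particles of nonzero helicity made the boosts in Section \ref{isolating} necessary. For scalar
particles, such as Goldstone bosons, ordinary spacetime averages suffice. For $B=B^*\in\A_0$ and
real $f\in C_c^\infty(\RR^d)$ with $\int f=0$, put
\[
\f_L(B,f):=L^{(d-2)/2}\int f(x)B(Lx)\,dx,\qquad\hat f(p):=\int f(x)e^{ip\cdot x}dx .
\]

\begin{theorem}\label{clt}
Let $\A$ be any net in dimension $d\ge3$. As $L\to\infty$, the vacuum expectation values of all
products of operators $\f_L(B,f)$ converge. The limits obey Wick's rule, with the two-point function
\begin{equation}\label{two-point}
\lim_{L\to\infty}\omega\big(\f_L(B,f)\f_L(B',f')\big)=c(B,B')\int\overline{\hat f(q)}\,\hat f'(q)\,d\mu(q)
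\end{equation}
of free massless scalar fields. Here $c$ is a positive semidefinite real bilinear form, which
vanishes if $\H_1=\{0\}$.
\end{theorem}
\begin{proof}
We first check admissibility. The derivatives of $\f_L(B,f)$ are sums of operators of the same
kind, so it is enough to bound $\f_L(B,f)$ itself. As $\int f=0$, the function $f$ is a finite sum
of derivatives of test functions in future timelike directions. By covariance we may take
$f=\partial_0f_0$. Then $\f_L(B,f)=-\int L\dot X_t(Lt,\mathbf 0)\,dt$, where the dot is the time
derivative and
\[
X_t=L^{-d/2}\int f_0(t,\bx/L)B(0,\bx)\,d\bx .
\]
The weight has squared $L^2$ norm $O(1/L)$, so Lemma \ref{variational} gives
$\pm L\dot X_t\le LH+C$, as required.

Next we prove \eqref{two-point}. By Borchers' theorem \cite{Borchers}, the modular operator and
conjugation of $(\A(W),\Omega)$ commute with $M$. So each spectral projection $E_M(I)$ of $M$
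preserves the closure of $\{A\Omega:A=A^*\in\A(W)\}$. It follows that
\[
u_I(x):=2i\,\mathrm{Im}\<B(x)\Omega,E_M(I)B'\Omega\>
\]
vanishes for $|\bx|>|x_0|+R$, with $R$ independent of $I$. For $I=\{0\}$ this is a solution of the
wave equation. Its amplitude $w$ is bounded on the cone and continuous at the tip, $w(0)$ is real
by \eqref{amplitude}, and $w\,d\mu$ is the spectral measure of the pair $E_1B\Omega$, $E_1B'\Omega$.
The contribution of $\H_1$ to the left side of \eqref{two-point} is
$\int\overline{\hat f(q)}\hat f'(q)w(q/L)\,d\mu(q)$. It converges to the right side with
$c(B,B')=w(0)$. The vacuum does not contribute, as $\hat f(0)=0$.

For the positive masses we may take $B'=B$ and $f'=f$, by the Schwarz inequality. The masses above any
fixed $\delta>0$ give a contribution which decreases rapidly in $L$. Let $\nu$ be the spectral
measure of $E_M(I)B\Omega$ for $I=(0,\delta]$, and put $\e(\delta)=\int p_0\,d\nu$. The function
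$\int p_0\cos(\bp\cdot\bx)\,d\nu(p)$ is a multiple of $\partial_0u_I(0,\bx)$. It is thus supported
in $|\bx|\le R$, and it is bounded by $\e(\delta)$. Hence the $\bp$-marginal of the measure $p_0\nu$
has a density bounded by $C\e(\delta)$, and
\[
L^{d-2}\int|\hat f(Lp)|^2d\nu(p)\le C\e(\delta)\int\sup_{p_0\ge|\bp|}\frac{|\hat f(p)|^2}{p_0}\,d\bp .
\]
The right side is independent of $L$ and tends to zero with $\delta$. This proves \eqref{two-point}.

Applying \eqref{two-point} to $\Box f$, we see that in every infrared scaling limit the regular
fields of Lemma \ref{limit-field} are massless. By Lemma \ref{frequency} they obey Wick's rule. The
limits of the expectation values therefore do not depend on the ultrafilter, which proves convergence.
\end{proof}

\section{Concluding remarks}\label{concluding}

We have shown that massless particles are created by free fields which decouple from the rest of the
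theory. This holds exactly if the theory is scale covariant, and in every infrared limit otherwise.
Both statements come from one family of local operators, whose energy bounds are uniform in the scale.

The restriction to $d\ge3$ is essential. For $d=2$ there are no transverse directions to average over,
and the operators $\Phi_L$ stay bounded. In a M\"obius covariant net the massless excitations are then
created by chiral observables \cite{T12}, which need not be free fields.

Some finiteness condition is also to be expected in Theorem \ref{main-scale}. The infinite tensor
product of the copies of an arbitrary net, rescaled by $2^k$ for $k\in\ZZ$, is scale covariant.
Without such a condition the theorem would therefore exclude the scattering of massless particles in
every net.

Three questions are not addressed here. We have treated only local Bose nets, and so have not covered
massless fermions. We have not described the factor $\C$ in Theorem \ref{main-ir}; in particular, we do
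not exclude that it has massless particles which are absent from the original theory. Finally, our
method does not decide whether a trivial S-matrix alone, without scale covariance, forces massless
particles of arbitrary helicity to be free, as it does in the scalar setting of \cite{BF2}.

\appendix

\section{Remarks on infrared scaling limits}\label{limits}

The following facts are known for short-distance limits \cite{BV}, where uniqueness of the vacuum is
derived from the cluster estimate of \cite{AHR}. We include a proof for our setting.

\begin{proposition}\label{limit-net}
An infrared scaling limit $\A_\infty$ of a net $\A$ is a net. Its Hamiltonian satisfies
$h(H_\infty)=(h(LH))$ on $\H_\infty$ for $h\in C_0(\RR)$. If $\A$ has the Bisognano-Wichmann property,
so does $\A_\infty$.
\end{proposition}
\begin{proof}
Isotony, locality, covariance, continuity of $U_\infty$ and cyclicity of the vacuum hold by
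construction. For $(A_L)$ in a scaling algebra, the functions $g\mapsto U_L(g)A_L\Omega$ are bounded
and equicontinuous. So their integrals against $L^1$ functions commute with passing to the ultrapower.
This gives positivity of energy and the formula for $h(H_\infty)$.

For uniqueness of the vacuum, let $(B_L)$ be a self-adjoint element of a scaling algebra which has been
smoothed with a function in $C_c^\infty(\poincare)$. Such elements create a total set of vectors. We
have $\|B_L\|\le C$ and $\|[H,B_L]\|\le C/L$, and $B_L$ is localized in a region of size $O(L)$. Apply
Lemma \ref{variational} with $P_e=H$ and with $Y$ the time-zero hyperplane. Its constant is then
$O(L^{d-2})$. Choose the weight $\delta^{d-1}f(\delta\bx)$, where $|\hat f|\ge1$ on the unit ball.
The spectral measure $\nu_L$ of $B_L\Omega$ satisfies
\[
\tfrac12\delta\cdot\nu_L(\{\delta/2<p_0\le\delta\})\le CL^{d-2}\delta^{d-1}.
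\]
Summing over $\delta=2^{-j}\e/L$, $j\ge0$, we get $\nu_L(\{0<Lp_0\le\e\})\le C\e^{d-2}$, uniformly in
$L$. Hence the component of $(B_L\Omega)$ in $\ker H_\infty$ is a multiple of $(\Omega)$.

Finally, suppose that $\omega$ is a KMS state on $\A(W)$ for the boosts. In its integrated form, the
KMS condition passes to the limit on the scaling algebras in $W$, again by equicontinuity. It then
extends to their weak closure $\A_\infty(W)$. The vacuum is cyclic and separating for this algebra by
Lemma \ref{core}, so the boosts are its modular group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} H. Araki, K. Hepp and D. Ruelle, On the asymptotic behaviour of Wightman functions in
space-like directions, {\em Helv. Phys. Acta} {\bf 35} (1962), 164--174.

\bibitem{Borchers} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables,
{\em Commun. Math. Phys.} {\bf 143} (1992), 315--332.

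\bibitem{BCFM} R. Bousso, H. Casini, Z. Fisher and J. Maldacena, Entropy on a null surface for
interacting quantum field theories and the Bousso bound, {\em Phys. Rev. D} {\bf 91} (2015), 084030.

\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2},
second edition, Springer, 1997.

\bibitem{BGL} R. Brunetti, D. Guido and R. Longo, Modular localization and Wigner particles,
{\em Rev. Math. Phys.} {\bf 14} (2002), 759--785.

\bibitem{Buchholz77} D. Buchholz, Collision theory for massless bosons, {\em Commun. Math. Phys.}
{\bf 52} (1977), 147--173.

\bibitem{Buchholz90} D. Buchholz, Harmonic analysis of local operators, {\em Commun. Math. Phys.}
{\bf 129} (1990), 631--641.

\bibitem{BF1} D. Buchholz and K. Fredenhagen, Dilations and interaction, {\em J. Math. Phys.} {\bf 18}
(1977), 1107--1111.

\bibitem{BF2} D. Buchholz and K. Fredenhagen, A note on the inverse scattering problem in quantum field
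theory, {\em Commun. Math. Phys.} {\bf 56} (1977), 91--99.

\bibitem{BV} D. Buchholz and R. Verch, Scaling algebras and renormalization group in algebraic quantum
field theory, {\em Rev. Math. Phys.} {\bf 7} (1995), 1195--1239.

\bibitem{CC} S. Carpi and R. Conti, Classification of subsystems for local nets with trivial
superselection structure, {\em Commun. Math. Phys.} {\bf 217} (2001), 89--106.

\bibitem{DellAntonio} G. F. Dell'Antonio, On dilation invariance and the Wilson expansion,
{\em Nuovo Cimento A} {\bf 12} (1972), 756--762.

\bibitem{DDR} G. F. Dell'Antonio, S. Doplicher and D. Ruelle, A theorem on canonical commutation and
anticommutation relations, {\em Commun. Math. Phys.} {\bf 2} (1966), 223--230.

\bibitem{ENR} S. El-Showk, Y. Nakayama and S. Rychkov, What Maxwell theory in $D\ne4$ teaches us about
scale and conformal invariance, {\em Nucl. Phys. B} {\bf 848} (2011), 578--593.

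\bibitem{GK} L. Ge and R. Kadison, On tensor products of von Neumann algebras, {\em Invent. Math.}
{\bf 123} (1996), 453--466.

\bibitem{GVV} D. Goderis, A. Verbeure and P. Vets, Non-commutative central limits,
{\em Probab. Theory Related Fields} {\bf 82} (1989), 527--544.

\bibitem{GL} D. Guido and R. Longo, An algebraic spin and statistics theorem, {\em Commun. Math. Phys.}
{\bf 172} (1995), 517--533.

\bibitem{Hislop} P. D. Hislop, Conformal covariance, modular structure, and duality for local algebras
in free massless quantum field theories, {\em Ann. Physics} {\bf 185} (1988), 193--230.

\bibitem{MT} V. Morinelli and Y. Tanimoto, Scale and M\"obius covariance in two-dimensional Haag-Kastler
net, {\em Commun. Math. Phys.} {\bf 371} (2019), 619--650.

\bibitem{Mund} J. Mund, An algebraic Jost-Schroer theorem for massive theories,
{\em Commun. Math. Phys.} {\bf 315} (2012), 445--464.

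\bibitem{OpenAI} OpenAI, Scale and conformal symmetry in four-dimensional operational quantum field
theory, preprint, September 2026, {\tt github.com/openai/math}.

\bibitem{Pohlmeyer} K. Pohlmeyer, The Jost-Schroer theorem for zero-mass fields,
{\em Commun. Math. Phys.} {\bf 12} (1969), 204--211.

\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics I, II}, Academic Press,
1972, 1975.

\bibitem{T12} Y. Tanimoto, Noninteraction of waves in two-dimensional conformal field theory,
{\em Commun. Math. Phys.} {\bf 314} (2012), 419--441.

\bibitem{T14} Y. Tanimoto, Massless Wigner particles in conformal field theory are free,
{\em Forum Math. Sigma} {\bf 2} (2014), e21.

\bibitem{Weinberg} S. Weinberg, Minimal fields of canonical dimensionality are free,
{\em Phys. Rev. D} {\bf 86} (2012), 105015.

\end{thebibliography}

\end{document}
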